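\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\subjclass[2020]{35Q55, 35Q56}
\keywords{Landau-Lifshitz-Gilbert equation, Schr\"odinger maps, inviscid limit, normal form}

\title[Landau-Lifshitz-Gilbert equation]{A short proof of the inviscid limit for the Landau-Lifshitz-Gilbert equation in the critical Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Huang showed that small data in $\dot B^{n/2}_{2,1}(\R^n)$, $n\geq3$, generate global solutions of the Landau-Lifshitz-Gilbert equation, with bounds independent of the damping, and that these solutions tend to Schr\"odinger maps when the damping is removed. We give a short, self-contained proof. The iteration takes place in a space spanned by products of a linear wave and a low-frequency multiplier. In this space the null structure is handled by the Leibniz rule, with no Bourgain spaces, modulation decompositions or choice of gauge.
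\end{abstract}

\maketitle

\section{Introduction}

We consider maps $s:[0,\infty)\times\R^n\to\Sp^2\subset\R^3$ that solve the Landau-Lifshitz-Gilbert equation
\begin{equation}\label{eq:LLG}
\p_ts=a\,s\times\Delta s-\e\,s\times(s\times\Delta s),\qquad s(0)=s_0,
\end{equation}
with $a\in\R$ and damping $\e\geq0$. This model of a ferromagnet goes back to \cite{LL}. It contains the harmonic map heat flow ($a=0$) and the Schr\"odinger map equation ($\e=0$). For rough maps it is understood, in distributions, as
\begin{equation}\label{eq:weak}
\p_ts-a\dv(s\times\nabla s)-\e(\Delta s+|\nabla s|^2s)=0.
\end{equation}
Our subject is the inviscid limit $\e\to0$ at critical regularity.

Put $z=\e+ia$ and $L=\p_t-z\Delta$. In the stereographic coordinate $u=\mathbb P(s)=(s_1+is_2)/(1+s_3)$, equation \eqref{eq:LLG} becomes (see \cite{LN})
\begin{equation}\label{eq:dGL}
Lu=-2zG(u),\qquad G(u)=\frac{\bar u}{1+|u|^2}\,\nabla u\cdot\nabla u,\qquad u(0)=\phi,
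\end{equation}
where $\nabla v\cdot\nabla w=\sum_j\p_jv\,\p_jw$. The scaling $u(\lambda^2t,\lambda x)$ makes $\dot B^{n/2}_{2,1}$ a critical space.

For $\e=0$ and $n\geq3$, small data global well-posedness in this space is due to Ionescu and Kenig \cite{IK2} and to Bejenaru \cite{Bej2}. Guo and Huang \cite{GH} proved it uniformly in $\e\in(0,1]$ and obtained the inviscid limit. These proofs combine local smoothing and maximal function estimates with Bourgain spaces, and exploit the null structure found in \cite{Bej} through a case analysis of frequencies and modulations. Recently Bejenaru \cite{Bej3} gave another proof for $\e=0$, which also covers $n=2$. It rests on a refinement of the space $V^2$ and on bilinear restriction theory. A different line of work for $\e=0$ differentiates the equation and fixes a gauge. It reaches the critical Sobolev space \cite{BIKT}, and for $n\geq3$ Dodson \cite{Dod} carried it out with interaction Morawetz estimates.

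Our proof works directly with \eqref{eq:dGL}. Consider a product of three dyadic factors, two of which are differentiated. Local smoothing for the highest frequency and the maximal estimate for the other two control this product, unless the undifferentiated factor has the lowest frequency. The remaining term $p\,\nabla f\cdot\nabla g$ satisfies
\[
-2z\,p\,\nabla f\cdot\nabla g=L(pgf)+\text{controlled terms}.
\]
In \cite{GH} the corresponding term is estimated as a forcing term, which requires the modulation analysis. We integrate it instead, and admit the product of the wave $f$ and the multiplier $pg$ into the solution space. One such enlargement suffices, because a derivative that falls on a multiplier produces a controlled term. The linear estimates follow from the mass identity and a kernel bound. The inviscid limit follows from the continuity of the Picard iterates in $z$.

Several ingredients are borrowed. The null identity is that of \cite{Bej}, and integrating it is a normal form in the sense of Shatah \cite{Sh}. Waves with low-frequency multipliers appear in Tao's renormalization of wave maps \cite{Tao}, and building such products into the solution space is the principle of paracontrolled calculus \cite{GIP}. The pairing of smoothing and maximal estimates comes from \cite{KPV}, and its directional form from \cite{IK,IK2}. Versions uniform in $\e$ were obtained in \cite{HWG,GH}. Our contribution is the space $W$ of Section 2, the trilinear estimate in it, and a short derivation of the linear estimates. We use only textbook facts without proof.

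For $Q\in\Sp^2$, let $\dot B^{n/2}_Q$ be the set of maps $f:\R^n\to\Sp^2$ with $f-Q\in\dot B^{n/2}_{2,1}$, with the induced distance. The following contains the main theorem of \cite{GH}.

\begin{thm}\label{thm:main}
Let $n\geq3$. There are $\delta,C>0$, depending only on $n$, such that the following holds whenever $Q\in\Sp^2$, $s_0\in\dot B^{n/2}_Q$ and $\norm{s_0-Q}_{\dot B^{n/2}_{2,1}}\leq\delta$.

{\rm(1)} For all $a\in\R$ and $\e\geq0$, not both zero, \eqref{eq:LLG} has exactly one solution $s^\e\in C([0,\infty);\dot B^{n/2}_Q)$ with $\nabla s^\e\in L^2_{\rm loc}([0,\infty);L^\infty)$. If $\tilde s^\e$ is the solution for another such datum $\tilde s_0$, for instance $\tilde s_0=Q$, then
\[
\sup_{t\geq0}\norm{s^\e(t)-\tilde s^\e(t)}_{\dot B^{n/2}_{2,1}}\leq C\norm{s_0-\tilde s_0}_{\dot B^{n/2}_{2,1}}.
\]

{\rm(2)} Fix $a\in\R$ and $T>0$. As $\e\to0$, $s^\e$ converges in $C([0,T];\dot B^{n/2}_Q)$ to the Schr\"odinger map $s^0$ with datum $s_0$. (For $a=0$ this means $s^0(t)\equiv s_0$.)
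\end{thm}

The solutions of \cite{GH} satisfy $\nabla s\in L^2_tL^\infty_x$, by the Strichartz component of the norm used there, so they coincide with ours. For $\e>0$ the equation is parabolic and is solved forward in time. Although \cite[Theorem 1.1]{GH} writes $[-T,T]$, the convergence proved there \cite[Theorem 5.1]{GH} is on $[0,T]$. If the damping is given the dissipative sign for $t<0$, then Theorem \ref{thm:main}, applied with $a$ and with $-a$, gives the statement on $[-T,T]$.

\section{Definitions and notations}

Implicit constants depend only on $n$. A rescaling of time reduces \eqref{eq:dGL} to the case
\[
z\in\Gamma=\{z\in\mathbb C:|z|=1,\ \re z\geq0\},
\]
which we assume until the proof of Theorem \ref{thm:main}. Space-time functions are defined on $[0,\infty)\times\R^n$. We write
\[
\I F(t)=\int_0^te^{(t-t')z\Delta}F(t')\,dt',
\]
with the integral taken in $\mathcal S'(\R^n)$. For $1\leq p\leq\infty$, the operator $\I$ is continuous from $L^1_{\rm loc}([0,\infty);L^p)$ into distributions.

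The letters $\lambda,\mu,\nu$ denote elements of $2^\Z$. Fix a real radial $\eta\in C_c^\infty(\R^n)$, supported in $\{|\xi|\leq2\}$ and equal to $1$ for $|\xi|\leq1$. With $D=-i\nabla$, set
\[
P_{\leq\lambda}=\eta(D/\lambda),\qquad P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2},\qquad P_{>\lambda}=I-P_{\leq\lambda}.
\]
The \emph{spectrum} of a function is the support of its Fourier transform in $x$. A function has \emph{frequency $\les\lambda$} if its spectrum lies in $\{|\xi|\leq100\lambda\}$.

The norm of $\dot B^\sigma_{2,1}$ is $\sum_\lambda\lambda^\sigma\norm{P_\lambda\phi}_2$, and we abbreviate $B=\dot B^{n/2}_{2,1}\subset C_0(\R^n)$. Bernstein's inequality gives $\norm\phi_\infty+\norm{\nabla\phi}_n\les\norm\phi_B$. We have $H^\sigma\subset B$ for $\sigma>n/2$, and $H^\infty=\bigcap_\sigma H^\sigma$ is dense in $B$. Recall the product law \cite[Section 2.6]{BCD}: multiplication is bounded as a map
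\begin{equation}\label{eq:prod}
\dot B^{\sigma_1}_{2,1}\times\dot B^{\sigma_2}_{2,1}\to\dot B^{\sigma_1+\sigma_2-n/2}_{2,1}\qquad\text{if }\sigma_1,\sigma_2\leq n/2,\quad\sigma_1+\sigma_2>0.
\end{equation}
In particular $B$ is a Banach algebra.

For $1\leq j\leq n$ let $L^{p,q}_j=L^p_{x_j}L^q_{t,x'}$, where $x'$ stands for the space variables other than $x_j$. We also put $x_0=t$ and $L^{p,q}_0=L^p_tL^q_x$. The smoothing, maximal and forcing spaces are
\[
S=\sum_{j=1}^nL^{\infty,2}_j,\qquad M=\bigcap_{j=1}^nL^{2,\infty}_j,\qquad N=\bigcap_{j=1}^nL^{1,2}_j.
\]
H\"older's inequality gives $S\cdot M\subset L^2_{t,x}$ and $L^2_{t,x}\cdot M\subset N$, and
\begin{equation}\label{eq:Holder}
\norm{fF}_{L^1_{t,x}}\les\norm f_S\norm F_N,\qquad\norm{fgh}_N\les\norm f_S\norm g_M\norm h_M.
\end{equation}
None of these norms is increased by conjugation, by a translation $f\mapsto f(\cdot+\tau,\cdot+y)$ with $\tau\geq0$, or by multiplication by a function of modulus at most $1$. In particular the projections above are uniformly bounded on these spaces. If $f$ has frequency $\les\lambda$, then $\norm{\nabla f}\les\lambda\norm f$ in each of them. For such $f$ and $1\leq j\leq n$, Bernstein's inequality in $x_j$ or in $x'$ gives
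\begin{align}
\norm f_{L^{q,2}_j}&\les\lambda^{1/p-1/q}\norm f_{L^{p,2}_j}\qquad(p\leq q),\label{eq:B1}\\
\norm f_{L^\infty_{t,x_j}L^2_{x'}}&\les\lambda^{1/2}\norm f_{L^\infty_tL^2_x},\qquad
\norm f_{L^p_{x_j}L^2_tL^\infty_{x'}}\les\lambda^{(n-1)/2}\norm f_{L^{p,2}_j}.\label{eq:B2}
\end{align}

We now define the waves, the multipliers and the solution space. The space $X_\lambda$ consists of the $f\in C([0,\infty);L^2)$ with spectrum in $\{\lambda/2\leq|\xi|\leq2\lambda\}$ and finite norm
\[
\norm f_{X_\lambda}=\lambda^{n/2}\norm{f(0)}_2+\lambda^{(n-1)/2}\norm{Lf}_N.
\]
The Banach space $Y$ consists of the bounded continuous functions with finite norm
\[
\norm b_Y=\norm b_{L^\infty_{t,x}}+\sup_{\substack{\tau\geq0,\ y\in\R^n\\(\tau,y)\neq0}}\frac{\norm{b(\cdot+\tau,\cdot+y)-b}_M}{(\tau+|y|^2)^{1/4}}+\sum_\nu\nu^{(n+1)/2}\norm{P_{>\nu}b}_S.
\]
Note that $\norm1_Y=1$ and $\norm{\bar b}_Y=\norm b_Y$. A \emph{$\lambda$-atom} is a product $mf$ such that
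\[
\norm f_{X_\lambda}\leq1,\qquad\norm m_Y\leq1,\qquad m\text{ has spectrum in }\{|\xi|\leq4\lambda\}.
\]
The space $W$ consists of the sums $u=\sum_k\alpha_kv_k$, where the $v_k$ are atoms of any scales and $\sum_k|\alpha_k|<\infty$. The norm $\norm u_W$ is the infimum of $\sum_k|\alpha_k|$ over these representations. Such series converge uniformly, by Lemma \ref{lem:X} below.

The scaling $u\mapsto u(\lambda^2t,\lambda x)$ maps $X_\mu$ isometrically onto $X_{\lambda\mu}$ and preserves the norms of $Y$ and $W$. The spaces $X_\lambda$ and $W$ depend on $z$, but none of the constants below does.

\section{Uniform linear estimates}

We first prove local smoothing in a form that leaves the norm of the forcing term free.

\begin{lem}\label{lem:mass}
Let $f\in C([0,\infty);L^2)$ have spectrum in $\{1/4\leq|\xi|\leq4\}$, and let $F=Lf\in L^1_tL^2_x$. Then
\[
\norm f_{L^\infty_tL^2_x}^2+\norm f_S^2\les A:=\norm{f(0)}_2^2+\sup_{y\in\R^n}\iint|F(t,x)f(t,x+y)|\,dx\,dt<\infty.
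\]
\end{lem}

\begin{proof}
Duhamel's formula gives $f\in L^\infty_tL^2_x$, so $A<\infty$. From the identity $\frac d{dt}\norm f_2^2+2\e\norm{\nabla f}_2^2=2\re\int F\bar f\,dx$ we get
\begin{equation}\label{eq:energy}
\norm f_{L^\infty_tL^2_x}^2+\e\norm f_{L^2_{t,x}}^2\les A.
\end{equation}
If $\e\geq1/2$, the lemma follows from \eqref{eq:B1}. So assume $|a|\geq1/2$.

Take a partition of unity on the annulus by $2n$ functions $\chi\in C_c^\infty$, each supported in one of the half-spaces $\{\pm\xi_j>0\}$. By symmetry it suffices to bound $\chi(D)f$ in $L^{\infty,2}_1$ when $\chi$ is supported in $\{\xi_1>0\}$. For $\sigma\geq0$ put
\[
h_\sigma=e^{-\sigma D_1}\chi(D)f=k_\sigma*f.
\]
The symbol $e^{-\sigma\xi_1}\chi(\xi)$ and its derivatives decay exponentially in $\sigma$, so $\norm{k_\sigma}_1\les e^{-\kappa\sigma}$ for some $\kappa>0$. Since $\p_\sigma h_\sigma=i\p_1h_\sigma$,
\begin{equation}\label{eq:CR}
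|\chi(D)f|^2=-\int_0^\infty\p_\sigma|h_\sigma|^2\,d\sigma=2\int_0^\infty\im(\bar h_\sigma\p_1h_\sigma)\,d\sigma.
\end{equation}
The integrand is a mass flux. Indeed, $h=h_\sigma$ satisfies
\[
\p_t|h|^2+2a\dv\im(\bar h\nabla h)=2\re\big(\bar h\,(\e\Delta h+k_\sigma*F)\big).
\]
Integrate this over $[0,T]\times\{x_1>r\}$. By \eqref{eq:energy} and the definition of $A$,
\begin{align*}
\Big|\int_0^T\!\!\int_{x_1=r}\im(\bar h\,\p_1h)\,dx'dt\Big|
&\les\norm h_{L^\infty_tL^2_x}^2+\e\norm h_{L^2_{t,x}}^2+\iint|k_\sigma*f|\,|k_\sigma*F|\,dx\,dt\\
&\les\norm{k_\sigma}_1^2\,A,
\end{align*}
uniformly in $r$ and $T$. Integration in $\sigma$ and \eqref{eq:CR} finish the proof.
\end{proof}

\begin{lem}\label{lem:X}
For $f\in X_\lambda$,
\[
\lambda^{n/2}\norm f_{L^\infty_tL^2_x}+\lambda^{(n+1)/2}\norm f_S+\lambda^{1/2}\norm f_M+\lambda\norm f_{L^2_tL^\infty_x}+\norm f_Y\les\norm f_{X_\lambda}.
\]
\end{lem}

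\begin{proof}
By scaling, take $\lambda=1$ and $\norm f_{X_1}=1$. Let $F=Lf$. By \eqref{eq:B1}, $\norm F_{L^2_{t,x}}\les1$.

{\bf Step 1:} the norms $L^\infty_tL^2_x$ and $S$.

If $F$ vanishes for large $t$, then Lemma \ref{lem:mass} and \eqref{eq:Holder} give
\[
\norm f_{L^\infty_tL^2_x}^2+\norm f_S^2\les1+\norm f_S<\infty,
\]
so both norms are $\les1$. The general case follows by linearity, because $1_{[0,T]}F\to F$ in $N$ as $T\to\infty$.

{\bf Step 2:} the norms $L^{2,\infty}_j$, $0\leq j\leq n$.

Let $\tilde P=P_{\leq2}-P_{\leq1/4}$, so that $\tilde Pf=f$. The kernel $K(t,x)$ of $e^{tz\Delta}\tilde P$ satisfies
\begin{equation}\label{eq:K}
|K(t,x)|\les(1+t+|x|)^{-n/2},\qquad t\geq0.
\end{equation}
Indeed, $|K|\les\min(1,t^{-n/2})$, since the kernel of $e^{tz\Delta}$ has modulus at most $(4\pi t)^{-n/2}$. This proves \eqref{eq:K} for $|x|\leq16t$. For $|x|>16t$ and $|\xi|\leq4$, consider the exponent $ix\cdot\xi-tz|\xi|^2$. Its real part is nonpositive. Its $\xi$-derivative in the direction of $x$ has modulus at least $|x|/2$, and the second derivative is the constant $-2tz=O(|x|)$. Hence $n$ integrations by parts give $|K|\les|x|^{-n}$, and \eqref{eq:K} follows.

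Let $h$ be bounded, with compact support in $[0,T]\times\R^n$ and $\norm h_{L^{2,1}_j}\leq1$. Put $g=\I\tilde Ph$. Since $n\geq3$, the function $(1+|x_j|)^{-n/2}$ is integrable on $\R$. So \eqref{eq:K} and Young's inequality in $x_j$ give $\norm g_{L^{2,\infty}_j}\les1$. Lemma \ref{lem:mass}, applied to $g$, then yields
\[
\norm g_{L^\infty_tL^2_x}^2+\norm g_S^2\les\norm{\tilde Ph}_{L^{2,1}_j}\norm g_{L^{2,\infty}_j}\les1.
\]
By differentiating $\int f(t)g(T-t)\,dx$ in $t$ we find
\[
\int_0^T\!\!\int f(t)h(T-t)\,dx\,dt=\int f(0)g(T)\,dx+\int_0^T\!\!\int F(t)g(T-t)\,dx\,dt.
\]
The right side is $O(1)$ by \eqref{eq:Holder}. Taking the supremum over $h$ and $T$ gives $\norm f_{L^{2,\infty}_j}\les1$.

{\bf Step 3:} the norm $Y$.

By Step 1 and Bernstein's inequality, $f$ is continuous and $|f|\les1$. The sum in $\norm f_Y$ involves only $\nu\leq2$, so it is $\les\norm f_S$. For $\tau+|y|^2\geq1$, the difference quotient is at most $2\norm f_M$. For $\tau+|y|^2\leq1$, the equation $\p_tf=z\Delta f+F$ and the Cauchy-Schwarz inequality in $t$ give
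\[
\norm{f(\cdot+\tau,\cdot+y)-f}_M\les|y|\norm{\nabla f}_M+\tau\norm{\Delta f}_M+\tau^{1/2}\max_{1\leq j\leq n}\norm F_{L^2_{x_j}L^2_tL^\infty_{x'}}.
\]
By Step 2 and \eqref{eq:B2}, this is $\les|y|+\tau^{1/2}\les(\tau+|y|^2)^{1/4}$.
\end{proof}

\begin{lem}[Linear estimates]\label{lem:linear}
$W$ is a Banach space contained in $C([0,\infty);B)$, and
\begin{align}
\norm u_{L^\infty_tB}+\norm{\nabla u}_{L^2_tL^\infty_x}&\les\norm u_W,\label{eq:embed}\\
\norm{e^{tz\Delta}\phi}_W&\les\norm\phi_B,\label{eq:free}\\
\norm{\I F}_W&\les\lambda^{(n-1)/2}\norm F_N\quad\text{if $F$ has frequency}\les\lambda.\label{eq:Duh}
\end{align}
\end{lem}

\begin{proof}
A $\lambda$-atom $mf$ lies in $C([0,\infty);L^2)$, has frequency $\les\lambda$, and satisfies $|mf|\leq|f|$. Thus it is continuous in $B$, and by Lemma \ref{lem:X} the left side of \eqref{eq:embed} is $\les1$ for it. Summation gives the inclusion and \eqref{eq:embed}. An absolutely convergent series in $W$ can be written as a single series of atoms, so $W$ is complete.

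The choice $m=1$ shows that $\norm f_W\leq\norm f_{X_\nu}$. Apply this to $f=e^{tz\Delta}P_\nu\phi$ and sum over $\nu$ to get \eqref{eq:free}. In \eqref{eq:Duh} we have $F=\sum_{\nu\les\lambda}P_\nu F$ in $L^2_{t,x}$ by \eqref{eq:B1}, and we sum the bounds $\norm{\I P_\nu F}_{X_\nu}\les\nu^{(n-1)/2}\norm F_N$.
\end{proof}

\section{Nonlinear estimates}

The coefficient $\bar u/(1+|u|^2)$ in $G(u)$ will be measured in $Y$. We need two properties of this space.

\begin{lem}[Algebra property]\label{lem:alg}
We have $\norm{bc}_Y\les\norm b_Y\norm c_Y$ and $\norm u_Y\les\norm u_W$.
\end{lem}

\begin{proof}
The first two terms of $\norm{bc}_Y$ are bounded using $\norm b_\infty$, $\norm c_\infty$ and the product rule for differences. For the third, note that $P_{>\nu}$ annihilates $P_{\leq\nu/8}b\cdot P_{\leq\nu/8}c$. Hence
\[
\norm{P_{>\nu}(bc)}_S\les\norm{P_{>\nu/8}b}_S\norm c_\infty+\norm b_\infty\norm{P_{>\nu/8}c}_S,
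\]
and we multiply by $\nu^{(n+1)/2}$ and sum. By the product estimate and Lemma \ref{lem:X}, atoms are bounded in $Y$. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:moll}
Let $\norm c_Y\les1$ and $\mu\in2^\Z$.

{\rm(1)} If $c$ has frequency $\les\mu$, then $\norm{\nabla c}_M\les\mu^{1/2}$.

{\rm(2)} For any such $\mu$ and any $c$ with $\norm c_Y\les1$, there is a smooth function $p$, with bounded derivatives and spectrum in $\{|\xi|\leq2\mu\}$, such that
\[
\norm p_Y\les1,\qquad\norm{c-p}_M\les\mu^{-1/2},\qquad\norm{Lp}_M\les\mu^{3/2}.
\]
\end{lem}

\begin{proof}
By scaling, take $\mu=1$. In (1), $\nabla c=\nabla P_{\leq128}c$ is the convolution of $c$ with a Schwartz function $k$ of mean zero. Hence
\[
\norm{\nabla c}_M\leq\int|k(y)|\,\norm{c(\cdot,\cdot-y)-c}_M\,dy\les1.
\]
For (2), fix $\theta\in C_c^\infty((0,1))$ with integral $1$, let $\rho(\tau,y)=\theta(\tau)\check\eta(y)$, and set
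\[
p(t,x)=\iint\rho(\tau,y)\,c(t+\tau,x+y)\,dy\,d\tau.
\]
Minkowski's inequality gives $\norm p_Y\les1$. The kernel $\rho$ has integral $1$, and its derivatives have integral $0$. So $p-c$ and $Lp$ are the integrals of $c(t+\tau,x+y)-c(t,x)$ against $\rho$ and $-\p_\tau\rho-z\Delta_y\rho$, respectively. Both are therefore $O(1)$ in $M$.
\end{proof}

The next lemma is the main estimate.

\begin{lem}\label{lem:tri}
We have $\norm{\I(b\,\nabla v\cdot\nabla w)}_W\les\norm b_Y\norm v_W\norm w_W$.
\end{lem}

\begin{proof}
By \eqref{eq:embed}, atomic expansions of $v$ and $w$ give an expansion of $b\,\nabla v\cdot\nabla w$ that converges in $L^\infty_tL^{n/2}_x$. So it suffices to treat atoms. By symmetry and scaling we may assume that $\norm b_Y\leq1$, that $v=mf$ is a $1$-atom, and that $w=m'g$ is a $\mu$-atom with $\mu\leq1$. Lemmas \ref{lem:X} and \ref{lem:moll}(1), together with $|v|\leq|f|$ and $|w|\leq|g|$, give
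\begin{equation}\label{eq:list}
\begin{gathered}
\norm f_S+\norm{\nabla f}_S+\norm{\nabla m}_M+\norm{\nabla v}_M\les1,\\
\norm g_M\les\mu^{-1/2},\qquad\norm{\nabla g}_M+\norm{\nabla m'}_M+\norm{\nabla w}_M\les\mu^{1/2}.
\end{gathered}
\end{equation}

{\bf Step 1:} the high frequencies of $b$.

The series $\sum_{\nu\geq2}P_\nu b$ converges to $P_{>1}b$ pointwise and boundedly. By \eqref{eq:Duh}, \eqref{eq:Holder} and \eqref{eq:list},
\[
\norm{\I(P_{>1}b\,\nabla v\cdot\nabla w)}_W\les\sum_{\nu\geq2}\nu^{(n-1)/2}\norm{P_\nu b}_S\norm{\nabla v}_M\norm{\nabla w}_M\les1,
\]
where we used $P_\nu=P_{>\nu/2}-P_{>\nu}$. All functions in the rest of the proof have frequency $\les1$. By \eqref{eq:Duh}, we may therefore discard any term that is $O(1)$ in $N$.

{\bf Step 2:} reduction to a coefficient of frequency $\les\mu$.

Let $c=mm'P_{\leq1}b$. Then $\norm c_Y\les1$ by Lemma \ref{lem:alg}. Let $p$ be the function given by Lemma \ref{lem:moll}(2) for $c$ and $\mu$. Expanding the gradients, we get
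\begin{align*}
P_{\leq1}b\,\nabla v\cdot\nabla w={}&p\,\nabla f\cdot\nabla g+(c-p)\nabla f\cdot\nabla g\\
&+(mP_{\leq1}b)\,g\,\nabla f\cdot\nabla m'+(P_{\leq1}b)\,f\,\nabla m\cdot\nabla w.
\end{align*}
By \eqref{eq:Holder} and \eqref{eq:list}, the last three terms are bounded in $N$ by a constant times
\[
\norm{\nabla f}_S\norm{c-p}_M\norm{\nabla g}_M+\norm{\nabla f}_S\norm g_M\norm{\nabla m'}_M+\norm f_S\norm{\nabla m}_M\norm{\nabla w}_M\les1.
\]

{\bf Step 3:} the term $p\,\nabla f\cdot\nabla g$.

The functions $f$ and $g$ are locally absolutely continuous in $t$ with values in every $H^\sigma$. The Leibniz rule for $U=pgf$ gives
\begin{equation}\label{eq:null}
\begin{aligned}
LU+2z\,p\,\nabla f\cdot\nabla g={}&fg\,Lp-2z\,g\,\nabla f\cdot\nabla p-2z\,f\,\nabla g\cdot\nabla p\\
&+pg\,Lf+pf\,Lg.
\end{aligned}
\end{equation}
We claim that the right side is $O(1)$ in $N$. Lemma \ref{lem:moll} gives $\norm{Lp}_M\les\mu^{3/2}$ and $\norm{\nabla p}_M\les\mu^{1/2}$. So by \eqref{eq:Holder} and \eqref{eq:list} the first three terms are $O(\mu)$, $O(1)$ and $O(\mu)$. The fourth is bounded by $\norm{pg}_\infty\norm{Lf}_N\les1$. For the fifth, \eqref{eq:B2} gives, for $1\leq j\leq n$,
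\[
\norm{pf\,Lg}_{L^{1,2}_j}\les\norm f_{L^\infty_{t,x_j}L^2_{x'}}\norm{Lg}_{L^1_{x_j}L^2_tL^\infty_{x'}}\les\mu^{(n-1)/2}\norm{Lg}_N\leq1.
\]

It remains to bound $\I LU=U-e^{tz\Delta}U(0)$. The multiplier $pg$ has spectrum in $\{|\xi|\leq4\mu\}\subset\{|\xi|\leq4\}$, and $\norm{pg}_Y\les1$ by Lemmas \ref{lem:X} and \ref{lem:alg}. Thus $U=(pg)f$ is a bounded multiple of a $1$-atom, and $\norm U_W\les1$. Finally, \eqref{eq:free} and \eqref{eq:embed} give $\norm{e^{tz\Delta}U(0)}_W\les\norm{U(0)}_B\les1$.
\end{proof}

\begin{lem}[Nonlinear estimate]\label{lem:nonlinear}
There is $r_0=r_0(n)>0$ such that, whenever $\norm u_W,\norm v_W\leq r\leq r_0$,
\[
\norm{\I(G(u)-G(v))}_W\les r^2\norm{u-v}_W.
\]
\end{lem}

\begin{proof}
Let $\beta(u)=\bar u/(1+|u|^2)=\sum_{k\geq0}(-1)^k\bar u^{k+1}u^k$. For small $r_0$, Lemma \ref{lem:alg} gives $\norm{\beta(v)}_Y\les r$ and $\norm{\beta(u)-\beta(v)}_Y\les\norm{u-v}_W$. Now apply Lemma \ref{lem:tri} to both terms of
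\[
G(u)-G(v)=(\beta(u)-\beta(v))\nabla u\cdot\nabla u+\beta(v)\nabla(u+v)\cdot\nabla(u-v).\qedhere
\]
\end{proof}

\section{The limit behaviour}

We first solve \eqref{eq:dGL}, in its integral form, and then return to the sphere.

\begin{thm}\label{thm:dGL}
Let $n\geq3$. There are $\delta_0,C_0>0$, depending only on $n$, such that for $z\in\Gamma$ and $\norm\phi_B\leq\delta_0$, equation \eqref{eq:dGL} has exactly one solution $u_z=u_z[\phi]$ with $\norm{u_z}_W\leq C_0\delta_0$. For two such data,
\begin{equation}\label{eq:Lip}
\norm{u_z[\phi]-u_z[\tilde\phi]}_{L^\infty_tB}\les\norm{u_z[\phi]-u_z[\tilde\phi]}_W\leq C_0\norm{\phi-\tilde\phi}_B.
\end{equation}
For every $T>0$, the map $(z,t)\mapsto u_z(t)$ is uniformly continuous from $\Gamma\times[0,T]$ to $B$.
\end{thm}

\begin{proof}
Let $C_0$ be twice the constant in \eqref{eq:free}, and put
\[
\Phi_z(u)=e^{tz\Delta}\phi-2z\,\I G(u).
\]
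If $\delta_0$ is small, Lemma \ref{lem:nonlinear} shows that $\Phi_z$ has Lipschitz constant at most $1/2$ on the ball $\{\norm u_W\leq C_0\delta_0\}$. It maps this ball to itself, since $\norm{\Phi_z(0)}_W\leq C_0\delta_0/2$. The contraction principle gives existence, uniqueness and \eqref{eq:Lip}. By \eqref{eq:embed}, the iterates $u_z^{(k)}=\Phi_z^k(0)$ satisfy
\begin{equation}\label{eq:iter}
\sup_{z\in\Gamma}\ \sup_{t\geq0}\norm{u_z(t)-u_z^{(k)}(t)}_B\les2^{-k}.
\end{equation}

Suppose first that $\phi\in H^\infty$, and let $\sigma>n/2$ be an integer. The map $G:H^{\sigma+1}\to H^\sigma$ is continuous, since $\beta$ is smooth and $H^\sigma$ is an algebra. By Plancherel's theorem and dominated convergence, $(z,t,\psi)\mapsto e^{tz\Delta}\psi$ is continuous from $\Gamma\times[0,T]\times H^\sigma$ to $H^\sigma$. Induction on $k$ now shows that $u_z^{(k)}(t)$ is continuous in $(z,t)$ with values in every $H^\sigma$, and hence in $B$. By \eqref{eq:iter}, $u_z(t)$ is continuous in $(z,t)$ with values in $B$.

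A general $\phi$ is a limit in $B$ of data in $H^\infty$ with norm at most $\delta_0$. By \eqref{eq:Lip} the corresponding solutions converge uniformly in $(z,t)$, so $u_z(t)$ is again continuous. The continuity is uniform because $\Gamma\times[0,T]$ is compact.
\end{proof}

As in \cite{GH}, the contraction gives uniqueness in a ball of the solution space. The next lemma serves only to replace this ball by the class in Theorem \ref{thm:main}. It is an energy comparison of a familiar kind, cf.\ \cite{McG,MZW}.

\begin{lem}\label{lem:unique}
Let $s,\tilde s\in C([0,T];\dot B^{n/2}_Q)$ solve \eqref{eq:weak} for some $a\in\R$, $\e\geq0$, with $\nabla s,\nabla\tilde s\in L^2([0,T];L^\infty)$. If $s(0)=\tilde s(0)$, then $s=\tilde s$.
\end{lem}

\begin{proof}
The difference $q=s-\tilde s$ vanishes at $t=0$ and satisfies
\[
\p_tq=a\dv(q\times\nabla s+\tilde s\times\nabla q)+\e\Big(\Delta q+|\nabla s|^2q+\sum_j\big(\p_jq\cdot\p_j(s+\tilde s)\big)\tilde s\Big).
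\]
If $q\in C_t\dot B^\sigma_{2,1}$ with $1\leq\sigma\leq n/2$, then \eqref{eq:prod} puts $\p_tq$, and hence $q$, in $C_t\dot B^{\sigma-2}_{2,1}$. Starting from $\sigma=n/2$ and interpolating, we reach $\sigma=1$ in finitely many steps. Thus $q\in C_tH^1\cap C^1_tH^{-1}$, and we may pair the equation with $q$. Since $s\cdot q=-\tilde s\cdot q=|q|^2/2$, we obtain
\[
\frac12\frac d{dt}\norm q_2^2+\e\norm{\nabla q}_2^2=a\sum_j\int\det(\p_j\tilde s,q,\p_js)\,dx+\frac\e2\int|q|^2(|\nabla s|^2+|\nabla\tilde s|^2)\,dx.
\]
The components of $\p_j\tilde s$, $q$ and $\p_js$ along the unit vector $s$ are $\p_j\tilde s\cdot q$, $|q|^2/2$ and $0$. Expanding the determinant along these components bounds it by $\frac32|q|^2|\p_js||\p_j\tilde s|$. Gronwall's inequality gives $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a rotation, $Q=(0,0,1)$. The map $\mathbb P$ and its inverse
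\[
\Pi(u)=\frac{(2\re u,\ 2\im u,\ 1-|u|^2)}{1+|u|^2}
\]
are given by convergent power series near $Q$ and $0$. Since $B$ is a Banach algebra, they are Lipschitz on small balls around $Q$ in $\dot B^{n/2}_Q$ and around $0$ in $B$, respectively. For small $\delta$ we may therefore apply Theorem \ref{thm:dGL} to $\phi=\mathbb P(s_0)$. For $z=\e+ia\neq0$, set
\begin{equation}\label{eq:sol}
u(t)=u_{z/|z|}(|z|t),\qquad s^\e=\Pi(u).
\end{equation}
Then $u$ solves \eqref{eq:dGL}. The regularity and the Lipschitz bound in (1) follow from \eqref{eq:embed} and \eqref{eq:Lip}.

To see that $s^\e$ solves \eqref{eq:weak}, recall the computation behind \eqref{eq:dGL}. If $v$ is $C^1$ in $t$ and smooth in $x$, the left side of \eqref{eq:weak} for $s=\Pi(v)$ equals $d\Pi(v)[Lv+2zG(v)]$. Take $v=P_{\leq\lambda}u$ and let $\lambda\to\infty$. Then $v\to u$ in $C([0,T];B)$, so
\[
Lv+2zG(v)=2z\big(G(v)-P_{\leq\lambda}G(u)\big)\to0\quad\text{in }C([0,T];L^{n/2}).
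\]
Moreover $\Pi(v)\to s^\e$ uniformly and $\nabla\Pi(v)\to\nabla s^\e$ in $C([0,T];L^n)$. Hence every term of \eqref{eq:weak} passes to the limit. Lemma \ref{lem:unique} completes the proof of (1).

Finally let $\e\to0$. If $a\neq0$, then $z/|z|\to ia/|a|$ and $|z|\to|a|$. If $a=0$, then $z/|z|=1$ and $|z|\to0$. In both cases (2) follows from \eqref{eq:sol} and the uniform continuity in Theorem \ref{thm:dGL}.
\end{proof}

\end{document}
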